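\documentclass{appolb}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\rconf}{\rho_{\mathrm{conf}}}

\begin{document}

\title{Quarkyonic percolation in crystalline and glassy nuclear matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density dependence of the quarkyonic percolation line has so far been known only from simulations of a cubic crystal. We bound this line analytically for every density, number of colours $N_c$ and quark propagator, and for disordered matter without voids. The tool is a new criterion: a network percolates if every site has conductance at least $17/4$ to infinity. In the crystal the transition then always lies between $1$ and $6.45$ quark exchanges per baryon. For a step propagator of unit range and coupling, and an ideal baryon gas at deconfinement, we prove that the model has a confined percolating phase at $N_c=3$ with one, two and three flavours. If the deconfinement density is that of a quark Fermi sea, this phase is absent in cold three-colour matter.
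\end{abstract}

\section{Introduction}

When the number of colours is large \cite{largenc}, quarks screen the colour field so weakly that confinement survives up to a quark chemical potential $\mu_q\sim\sqrt{N_c}\,\Lambda_{\mathrm{QCD}}$. This leaves room for dense but confined ``quarkyonic'' matter \cite{quarkyonic}. Whether any such room is left at $N_c=3$ is a quantitative question.

Lottini and Torrieri addressed it with a model in which exchanges between quarks link baryons into clusters, and identified the quarkyonic phase with the presence of an infinite cluster \cite{percprl,percdensity,source}; see \cite{fkw} for a later, quantum picture. Their line $N_c^*(\rho)$ comes from Monte Carlo simulations of a cubic crystal with truncated links, at densities $0.046\le\rho/\Lambda_{\mathrm{QCD}}^3\le0.244$, and is extended by a fit. They left the case $N_c=3$ open, noting also that three-colour matter resembles a glass more than a crystal.

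Here we treat the same model analytically, with all links retained. We prove an inequality between percolation and electrical conductance and use it to enclose the transition between explicit curves, for the crystal and for the glass. These bounds are then set against the deconfinement line. At the reference parameters they are tight enough to decide the three-colour question once that line is specified.

\section{The percolation model}
\label{sec:model}

We follow \cite{source} and set $\Lambda_{\mathrm{QCD}}=1$. Baryons are static and labelled by their centres $x$. Their quarks have the distribution $f(\br-x)$, with
\begin{equation}
f(\br)=\frac{3}{4\pi}\,\Theta(1-|\br|)\;,\qquad
\hat f(k)=3\,\frac{\sin k-k\cos k}{k^3}\;.
\end{equation}
Two quarks at distance $r$ interact with probability $F(r)=\lambda g(r)/N_c\le1$. We allow any radial $g\ge0$ with $0<v<\infty$, where $v=\int g\,\de^3r$. The step and screened propagators of \cite{source} are
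\begin{align}
g_T&=\Theta(r_T-r)\;, & v_T&=\tfrac43\pi r_T^3\;,\\
g_S&=\frac{2r_T^2}{\pi r^2}\sin^2\!\Big(\frac r{r_T}\Big)e^{-Mr}\;, & v_S&=\frac{16\,r_T^2}{M(4+M^2r_T^2)}\;.
\end{align}
By \emph{reference parameters} we mean $g_T$ with $\lambda=r_T=1$.

Averaging over quark positions gives the convolution $G=f*g*f$. Distinct baryons $x,y$ are linked, independently of all other pairs, with probability
\begin{equation}
p_{xy}=1-\Big[1-\frac{\lambda}{N_c}G(|x-y|)\Big]^{N_c^2}.
\label{eq:p}
\end{equation}
The mean number of exchanges between them, $J_{xy}$, controls this probability from both sides:
\begin{equation}
J_{xy}=\lambda N_c\,G(|x-y|)\;,\qquad 1-e^{-J_{xy}}\le p_{xy}\le J_{xy}\;.
\label{eq:J}
\end{equation}

One side of the problem is standard. If $\sum_{y\ne x}p_{xy}\le z$ for all $x$, the mean number of self-avoiding chains of $\ell$ links leaving a baryon is at most $z^\ell$. For $z<1$ the mean cluster size is therefore finite:
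\begin{equation}
\sup_x\sum_{y\neq x}p_{xy}<1\quad\Longrightarrow\quad\mbox{no percolation}.
\label{eq:nogo}
\end{equation}
The difficulty is the converse. Overlapping baryons can be joined by many weak links, and a comparison with a nearest-neighbour lattice then discards almost all of them.

\section{Percolation and electrical conductance}
\label{sec:conductance}

In this Section the sites form any countable set, and the $J_{xy}$ are any symmetric non-negative numbers with $\sum_yJ_{xy}<\infty$. Links are independent, with $p_{xy}\ge1-e^{-J_{xy}}$. We read $J_{xy}$ as the conductance of a wire, so that a voltage $u$ dissipates the power
\begin{equation}
\E(u)=\frac12\sum_{x,y}J_{xy}(u_x-u_y)^2\;.
\end{equation}
The conductance $C(A)$ from a finite set $A$ to infinity is the infimum of $\E(u)$ over finitely supported $u$ equal to one on $A$. We shall show that
\begin{equation}
\boxed{\begin{gathered}
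\mbox{if } C(\{x\})\ge\tfrac{17}{4}\mbox{ for every site }x,\mbox{ then}\\
P(\mbox{all clusters meeting $A$ are finite})\le e^{-0.85\,C(A)}\;.
\end{gathered}}
\label{eq:main}
\end{equation}
In particular, every site then lies in an infinite cluster with probability above $0.97$.

Electrical properties have been used before to prove the existence of a percolating phase \cite{dgrsy,est}. Easo, Severo and Tassion \cite{est} did so for all unweighted graphs whose conductances to infinity are bounded away from zero, and Bassil \cite{bassil} used increments of the conductance to count vertex cutsets. Hartarsky, Severo and Teixeira \cite{hst} derive percolation on weighted graphs from an isoperimetric inequality. What Eq.~\ref{eq:main} adds is an electrical condition for arbitrary weights, with a constant small enough to be useful at $N_c=3$.

Lowering the link probabilities only hinders percolation, so we take $p_{xy}=1-e^{-J_{xy}}$. Choose a finite set of sites $\Omega$ and merge all the others into one site $\partial$, adding the $J$'s of parallel links. By hypothesis, any voltage $w$ with $w_\partial=0$ obeys
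\begin{equation}
\E(w)\ge\tfrac{17}4\,w_y^2\qquad\mbox{for every }y\;.
\label{eq:stiff}
\end{equation}

The first ingredient is the cost of fixing one more voltage. For disjoint sets $A,B$ with $\partial\in B$, let $u$ minimise $\E$ subject to $u=1$ on $A$ and $u=0$ on $B$, and call the minimum $C(A,B)$. Let $u'$ be the minimiser for larger disjoint sets $A'\supseteq A$, $B'\supseteq B$. The difference $w=u'-u$ vanishes on $A\cup B$, so the stationarity of $u$ gives $\E(u')=\E(u)+\E(w)$. By Eq.~\ref{eq:stiff},
\begin{equation}
C(A',B')\ge C(A,B)+\tfrac{17}4\,(u'_y-u_y)^2\qquad\mbox{for every }y\;.
\label{eq:pin}
\end{equation}

The second ingredient is numerical. Put $t=0.85$, so that $17t/4>3.6$. Then
\begin{gather}
h(u)\equiv e^{-3.6u^2}+e^{-3.6(1-u)^2}<1\qquad\mbox{for }0.15\le u\le0.85\;,
\label{eq:num1}\\
2e^{-3.6\,(0.85)^2}<0.149<1-t\;.
\label{eq:num2}
\end{gather}
To check Eq.~\ref{eq:num1}, write $s=|u-\frac12|$, which gives $\de\ln h/\de s=3.6\,[\tanh(3.6s)-2s]$. This is non-negative for $s\le0.35$, because $\tanh$ is concave there and $\tanh1.26>0.7$. The maximum of $h$ is thus $e^{-0.081}+e^{-2.601}<0.997$.

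Now let $D$ be a set of links, with total conductance $J(D)$. Let $Q(A,B,D)$ be the probability that no chain of links joins $A$ to $B$ when the links in $D$ are forbidden, with $Q=0$ if $A$ and $B$ intersect. We claim that, for disjoint $A,B$,
\begin{equation}
Q(A,B,D)\le R\equiv\exp\big[\,tJ(D)-t\,C(A,B)\big]\;.
\label{eq:induction}
\end{equation}
Here $C(A,B)$ and its minimiser $u$ are always computed in the full network, $D$ included, so that Eq.~\ref{eq:pin} remains available. We use induction on the number of sites outside $A\cup B$ plus the number of links outside $D$. There are three cases.

\emph{(i) Some site $y$ has $0.15\le u_y\le0.85$.} This site lies outside $A\cup B$. If $A$ and $B$ are not joined, $y$ cannot be joined to both. The induction hypothesis and Eqs.~\ref{eq:pin} and \ref{eq:num1} give
\begin{equation}
\begin{split}
Q(A,B,D)&\le Q(A\cup\{y\},B,D)+Q(A,B\cup\{y\},D)\\
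&\le h(u_y)\,R\le R\;.
\end{split}
\end{equation}
If there is no such site, the network splits into $H=\{u>0.85\}\supseteq A$ and $L=\{u<0.15\}\supseteq B$, and one of the next two cases applies.

\emph{(ii) Every link between $H$ and $L$ belongs to $D$.} The trial voltage equal to one on $H$ and zero on $L$ shows that $C(A,B)\le J(D)$. Hence $R\ge1$ and Eq.~\ref{eq:induction} holds. This case also starts the induction.

\emph{(iii) Some link $xy\notin D$, of conductance $J$, has $x\in H$ and $y\in L$.} With probability $e^{-J}$ the link is absent, and the conditional probability of disconnection is $Q(A,B,D\cup\{xy\})\le e^{tJ}R$.

If it is present, disconnection requires the common cluster of $x$ and $y$ to miss $B$ or to miss $A$. So either $A\cup\{x,y\}$ is not joined to $B$, or $A$ is not joined to $B\cup\{x,y\}$. Neither event depends on the link $xy$. Each is either impossible or corresponds to fixing a previously free voltage more than $0.85$ away from its value. By induction and Eqs.~\ref{eq:pin} and \ref{eq:num2}, their probabilities sum to at most $(1-t)R$. Therefore
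\begin{equation}
Q(A,B,D)\le\big[e^{-(1-t)J}+(1-t)(1-e^{-J})\big]R\le R\;,
\end{equation}
where the last step is the convexity inequality $e^{-(1-t)J}\le t+(1-t)e^{-J}$.

This proves Eq.~\ref{eq:induction}. Take $D=\emptyset$ and $B=\{\partial\}$, and note that $C(A,\{\partial\})\ge C(A)$. If the clusters meeting $A$ are finite, they are contained in every sufficiently large $\Omega$. Letting $\Omega$ exhaust the sites gives Eq.~\ref{eq:main}.

\section{Percolation line in the $\rho$-$N_c$ plane}
\label{sec:line}

\emph{The crystal.} Place the baryons on a cubic lattice of spacing $a=\rho^{-1/3}$ (in \cite{source}, $a=2\epsilon$). The mean number of exchanges per baryon is
\begin{equation}
Z=\lambda N_c\,S(\rho)\;,\qquad S(\rho)=\sum_{d\ne0}G(|d|)\;,
\end{equation}
where $d$ runs over lattice vectors. With $\E_d(u)=\sum_x(u_{x+d}-u_x)^2$ we have $\E=\frac12\sum_{d\ne0}J_{0d}\,\E_d$.

The simple cubic network of unit resistors has conductance $6/W$ from a site to infinity, where $W=1.51638\ldots$ is Watson's integral \cite{watson}. Any three linearly independent lattice vectors generate a copy of that network, so
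\begin{equation}
\E_{d_1}(u)+\E_{d_2}(u)+\E_{d_3}(u)\ge\frac6W\,u_0^2\;.
\end{equation}
Every orbit of non-zero vectors under the cubic group contains such a triple. Averaging over the group, we find that the mean of $\E_d$ on each orbit is at least $2u_0^2/W$. Since $J_{0d}$ is constant on orbits, $C(\{x\})\ge Z/W$. Moreover $17W/4<6.45$, so Eqs.~\ref{eq:nogo} and \ref{eq:main} give
\begin{equation}
\boxed{\;\frac{1}{\lambda S(\rho)}\le N_c^*(\rho)\le\frac{6.45}{\lambda S(\rho)}\;.}
\label{eq:crystal}
\end{equation}
Explicitly, all clusters are finite for $Z<1$, while for $Z\ge6.45$ a baryon lies in a finite cluster with probability at most $e^{-0.56Z}$.

Only cubic symmetry was used. Taking $J=p$, \emph{any} translation-invariant independent bond percolation on $\mathbb Z^3$ with this symmetry percolates once its mean degree reaches $6.45$. B\"aumler \cite{baumler} proved this with the constant $10^{400}$ and conjectured that $10$ suffices. The three-dimensional case of his conjecture follows.

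The sum $S$ has a simple approximation with a controlled error. Poisson summation gives $S+G(0)=\rho\sum_K\hat f(K)^2\hat g(K)$, with $K\in(2\pi/a)\mathbb Z^3$. We have $|\hat g|\le v$ and $\hat f(k)^2\le9(k^{-4}+k^{-6})$. The sums of $|j|^{-4}$ and $|j|^{-6}$ over non-zero $j\in\mathbb Z^3$ are below $16.54$ and $8.41$ \cite{sums}. Hence $\sum_{K\ne0}\hat f^2\le0.0956\,a^4+0.0013\,a^6$, and
\begin{equation}
\Big|\frac{S(\rho)}v-\rho+\frac{G(0)}v\Big|\le\frac{\rho^{-1/3}}{10}\quad(\rho\ge0.18)\;,\qquad
0\le\frac{G(0)}v\le\frac3{4\pi}\;.
\label{eq:S}
\end{equation}

At high density the lower edge of Eq.~\ref{eq:crystal} becomes exact. This is an application of Penrose's theorem \cite{penrose}, in the form of Theorem 1 of \cite{bjr}. For a bounded, continuous, even probability density $\varphi$ with $\varphi(0)>0$ and any fixed $z>1$, that theorem states that links of probability $z\varphi(x-y)/\rho$ percolate when $\rho$ is large enough. For $g_T$ and $g_S$ we can take $\varphi=G/v$, and $p_{xy}/J_{xy}\to1$ uniformly at fixed $\lambda N_c\rho$. With Eq.~\ref{eq:S} this gives
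\begin{equation}
(\lambda N_c)^*\simeq\frac1{v\rho}\qquad(\rho\to\infty)\;.
\label{eq:high}
\end{equation}
At integer $N_c$, this is the weak-coupling end of the line.

\medskip
\emph{The step propagator.} Here $G$ is elementary. A radial function is recovered from its integral $\Pi(r)$ over a plane at distance $r$ as $-\Pi'(r)/2\pi r$, and plane integrals turn convolutions into one-dimensional convolutions. At depth $s\le2b$ a ball of radius $b$ has cross-section $\pi(2bs-s^2)$, a polynomial with Laplace transform $2\pi(bq-1)/q^3$. Multiplying the three normalised transforms and inverting, we obtain
\begin{equation}
G(r)=\frac9{4r}\Big[\frac{r_T\delta^4}{4!}-\frac{(1+2r_T)\delta^5}{5!}+\frac{(2+r_T)\delta^6}{6!}-\frac{\delta^7}{7!}\Big]\;,
\label{eq:G}
\end{equation}
where $\delta=2+r_T-r$ and $0\le\delta\le2\min(1,r_T)$. Beyond $r=2+r_T$, $G$ vanishes. It is non-increasing, being a convolution of radially non-increasing functions, so compression can only favour percolation.

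For small $\delta=2+r_T-a$ only nearest neighbours are linked, and the transition is at the bond threshold $p_c\simeq0.2488$ of the cubic lattice. Hence
\begin{equation}
N_c^*\simeq\frac{32\,(2+r_T)\,|\ln(1-p_c)|}{3\lambda r_T\,(2+r_T-a)^4}\qquad(a\to2+r_T)\;.
\label{eq:low}
\end{equation}
The form $c_1/(\rho^{c_2}+c_3)$ fitted in \cite{percdensity} cannot reproduce this fourth-order pole.

When the first two shells of neighbours dominate, the upper edge of Eq.~\ref{eq:crystal} can be sharpened by the projection method of \cite{projection}. Identifying sites that differ by multiples of $a(1,1,1)$ yields a triangular lattice. Each of its bonds is the image of a link of length $a$ and of one of length $\sqrt2a$; for instance, $(0,0,1)\equiv(-1,-1,0)$.

Grow a cluster on the triangular lattice, keeping one preimage for each site reached, and test each new bond through the two corresponding links at that preimage. No link is tested twice, and an infinite triangular cluster lifts to an infinite cluster of baryons. The triangular threshold is $2\sin(\pi/18)<1-e^{-0.4267}$ \cite{wierman}, so
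\begin{equation}
\lambda N_c\big[G(a)+G(\sqrt2a)\big]\ge0.4267\quad\Longrightarrow\quad\mbox{percolation}.
\label{eq:tri}
\end{equation}
As a check, take $a=1.6$, $\lambda=0.7$, $r_T=0.6$. Eq.~\ref{eq:G} gives $G(a)=0.01417$ and $G(\sqrt2a)=0.00025$, whence $16<N_c^*<43$. The simulations of \cite{percdensity} found $N_c^*\simeq27.6$, which corresponds to $Z\simeq1.7$.

At the reference parameters Eq.~\ref{eq:G} reads
\begin{equation}
G(r)=\frac{(3-r)^4\,(r^3+12r^2+27r-6)}{2240\,r}\qquad(1\le r\le3)\;,
\end{equation}
from which we obtain the following values.
\begin{center}
\begin{tabular}{cccc}
\hline
$a$ & $\rho$ & $G(a)$ & $G(\sqrt2a)$\\
\hline
1.75 & 0.1866 & 0.05192 & 0.00205\\
1.56 & 0.2634 & 0.08505 & 0.00986\\
1.41 & 0.3567 & 0.11885 & 0.02372\\
\hline
\end{tabular}
\end{center}
In the first row the third shell is out of range, and for $N_c=3$ Eq.~\ref{eq:p} gives $\sum_yp_{xy}<6\times0.1457+12\times0.0062<0.95$. The second row satisfies Eq.~\ref{eq:tri} for $N_c\ge5$, and the third for $N_c\ge3$. Thus
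\begin{equation}
\begin{array}{ll}
N_c=3: & \mbox{no percolation for }\rho\le0.186\;,\\
       & \mbox{percolation for }\rho\ge0.357\;;\\
N_c\ge5: & \mbox{percolation for }\rho\ge0.264\;.
\end{array}
\label{eq:three}
\end{equation}
By monotonicity of $G$, three-colour percolation survives arbitrary displacements of the baryons by up to $\Delta$, provided $a+2\Delta\le1.41$.

\medskip
\emph{The glass.} We now drop the lattice and return to a general propagator. We assume only that the local baryon density is bounded:
\begin{equation}
0<n_0\le n(\br)\equiv\sum_xf(\br-x)\le n_1\;.
\end{equation}
The upper bound gives $\sum_yJ_{xy}\le\lambda N_cvn_1$. To estimate the conductance, associate with a finitely supported voltage its local mean and spread,
\begin{equation}
\phi(\br)=\sum_x\frac{f(\br-x)}{n(\br)}\,u_x\;,\qquad
V(\br)=\sum_xf(\br-x)\,[u_x-\phi(\br)]^2\;.
\end{equation}
Insert $G=f*g*f$ into $\E$ and expand the square around $\phi$. The cross terms vanish. With primes denoting evaluation at $\br'$,
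\begin{align}
\frac{\E(u)}{\lambda N_c}
&=\frac12\iint g(|\br-\br'|)\big[nn'(\phi-\phi')^2+n'V+nV'\big]\,\de^3r\,\de^3r'\nonumber\\
&\ge n_0^2\int\frac{\de^3k}{(2\pi)^3}\,(v-\hat g)\,|\hat\phi|^2+n_0v\int V\,\de^3r\;.
\label{eq:split}
\end{align}
Suppose $u_x=1$ and let $\sigma=\int f(\br-x)\phi(\br)\,\de^3r$. Keeping only the term $x$ in $V$ gives $\int V\ge(1-\sigma)^2$. By the Cauchy--Schwarz inequality, the momentum integral is at least $v\sigma^2/\chi$, where
\begin{equation}
\chi=\int\frac{\de^3k}{(2\pi)^3}\,\frac{\hat f(k)^2}{1-\hat g(k)/v}\;.
\end{equation}
This is finite, since the denominator is at least a constant times $\min(k^2,1)$. Minimising Eq.~\ref{eq:split} over $\sigma$, we find
\begin{equation}
C(\{x\})\ge\lambda N_cv\,\frac{n_0^2}{n_0+\chi}\ge\lambda N_cv\,(n_0-\chi)\;.
\label{eq:Cglass}
\end{equation}
Consequently, however the baryons are arranged,
\begin{equation}
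\boxed{\begin{aligned}
n_1&<\frac1{\lambda N_cv}&&\Longrightarrow\quad\mbox{no percolation},\\
n_0&\ge\chi+\frac{17}{4\lambda N_cv}&&\Longrightarrow\quad\mbox{percolation}.
\end{aligned}}
\label{eq:glass}
\end{equation}

For the step propagator $\hat g(k)/v=\hat f(kr_T)$, and $\hat f(q)\le(1+q^2/10)^{-1}$. For $q^2\le18$ this inequality follows from the alternating-series bound $\hat f\le1-q^2/10+q^4/280$, and for larger $q$ from $|\hat f|\le3.1/q^2$. Using $\int f^2=3/4\pi$ and the Coulomb integral $\iint ff'/|\br-\br'|=6/5$, we get
\begin{equation}
\chi\le\int\frac{\de^3k}{(2\pi)^3}\,\hat f(k)^2\Big(1+\frac{10}{k^2r_T^2}\Big)=\frac3{4\pi}\Big(1+\frac4{r_T^2}\Big)\;.
\end{equation}
If every point of space lies inside at least $\nu$ baryons, we may take $n_0=3\nu/4\pi$. The first inequality of Eq.~\ref{eq:Cglass} then guarantees percolation for
\begin{equation}
N_c\ge\frac{17}{4\lambda r_T^3}\,\frac{\nu+1+4/r_T^2}{\nu^2}\;.
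\label{eq:cover}
\end{equation}
At the reference parameters, any covering of space by baryons percolates for $N_c\ge26$, and any fourfold covering percolates already at $N_c=3$.

\section{The percolating window in the $T$-$\mu$-$N_c$ space}

Confined percolating matter exists if percolation occurs below the deconfinement density $\rconf$. We first adopt the deconfinement line of \cite{source},
\begin{equation}
\mu=\frac{N_c^{3/2}}{N_f^{1/2}}\sqrt{1-\theta^2}\;,\qquad T=\theta\,T_c=\frac23\,\theta\;,
\label{eq:line}
\end{equation}
together with its ideal gas of baryons of mass $m=N_c$. For odd $N_c$,
\begin{equation}
\rconf=g_f\!\!\sum_{\eta=0}^{(N_c-1)/2}\!\!(2\eta+2)\!\int\!\frac{\de^3k}{(2\pi)^3}\big[n_F(E_\eta-\mu)-n_F(E_\eta+\mu)\big]\;.
\label{eq:gas}
\end{equation}
Here $n_F(E)=1/(1+e^{E/T})$, and $E_\eta=\sqrt{k^2+m^2}+\eta/N_c$ includes the cost of higher spins. The flavour factor is $g_f=1,2,6$ for $N_f=1,2,3$.

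Every term of the sum is non-negative. At $T=0$ the term $\eta=0$ equals
\begin{equation}
\rho_0(\mu)=\frac{g_f}{3\pi^2}\,\big[\max(\mu^2-m^2,0)\big]^{3/2}\;.
\end{equation}
Extend $\rho_0$ to an odd function. An integration by parts shows that, at $T>0$, the same term is the average of $\rho_0(\mu+E)$ with the even weight $-n_F'(E)$. For $E>0$ the combination $\rho_0(\mu+E)+\rho_0(\mu-E)$ has derivative $\rho_0'(\mu+E)-\rho_0'(|\mu-E|)\ge0$. Therefore $\rconf\ge\rho_0(\mu)$ at all temperatures.

If any criterion of Section~\ref{sec:line} guarantees percolation at a density $\rho_+$, the window is thus open whenever
\begin{equation}
\theta^2<1-\frac{N_f}{N_c}\Big[1+\frac1{N_c^2}\Big(\frac{3\pi^2\rho_+}{g_f}\Big)^{2/3}\Big]\;.
\label{eq:window}
\end{equation}
By Eqs.~\ref{eq:crystal} and \ref{eq:S} we may take $\rho_+=1$ as soon as $\lambda N_cv\ge10$. For every propagator and every $T<T_c$, the crystal therefore has a window at all sufficiently large $N_c$.

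Now set $N_c=3$ and take the reference parameters, so that $\rho_+=0.357$. Eq.~\ref{eq:window} holds for $\theta\le0.69$ if $N_f=1$, and for $\theta\le0.32$ if $N_f=2$.

For $N_f=3$ the line starts at $\mu=m$, so $\rconf=0$ at $T=0$ and a window must be thermal. Take $\theta=0.6$, that is $T=0.4$ and $\mu=2.4$. In terms of the kinetic energy $\kappa=\sqrt{k^2+m^2}-m$ we have
\begin{equation}
k^2\,\de k\ge(m+\kappa)\sqrt{2m\kappa}\;\de\kappa\;,\qquad n_F(\kappa+E)\ge e^{-\kappa/T}n_F(E)\;.
\end{equation}
The baryon part of Eq.~\ref{eq:gas} is then at least
\begin{equation}
\Big(\frac{mT}{2\pi}\Big)^{3/2}\Big(1+\frac{3T}{2m}\Big)\Big[\frac{12}{1+e^{3/2}}+\frac{24}{1+e^{7/3}}\Big]>0.431\;.
\end{equation}
Antibaryons remove a fraction below $2e^{-2\mu/T}=2e^{-12}$, so $\rconf>0.43>\rho_+$. Altogether, the three-colour crystal has a confined percolating phase at least for
\begin{equation}
\boxed{\begin{aligned}
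N_f=1:&\quad 0\le T\le0.69\,T_c\;,\\
N_f=2:&\quad 0\le T\le0.32\,T_c\;,\\
N_f=3:&\quad T\mbox{ in a neighbourhood of }0.6\,T_c\;.
\end{aligned}}
\label{eq:result}
\end{equation}

With one flavour the conclusion depends neither on the shape of the propagator nor on crystalline order. At $T=0$ we have $\rconf>2.57$. At $\rho=2.5$, Eq.~\ref{eq:S} gives $Z>6.5\,\lambda v$, so the crystal has a window for every propagator with $\lambda v\ge1$. At the reference parameters, Eq.~\ref{eq:cover} places in the window every glass with mean density below $2.57$ and local density nowhere below $3/\pi\simeq0.95$. With two flavours $\rconf>0.64$ at $T=0$, and a crystal with $a=1.17$ stays in the window under arbitrary displacements up to $\Delta=0.12$.

The ideal gas, however, ignores the Pauli principle among the quarks, whose importance for dense baryons is stressed in \cite{kojo}. A more conservative choice at $T=0$ is the baryon density of a massless quark Fermi sea at the same $\mu_q=\mu/N_c$:
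\begin{equation}
\rconf=\frac{N_f\,\mu_q^3}{3\pi^2}=\frac{N_c^{3/2}}{3\pi^2\sqrt{N_f}}\;.
\end{equation}
At $N_c=3$ this is below $0.176$ for every $N_f$, and Eq.~\ref{eq:three} \emph{excludes} the window for the reference crystal. It exceeds $0.264$, so that the window is open, for $N_c\ge5$ with $N_f\le2$ and for $N_c\ge6$ with $N_f=3$.

\section{Conclusions}

The conductance criterion, Eq.~\ref{eq:main}, replaces an extrapolated percolation line by bounds valid at all densities and for all propagators. It also shows that the percolating phase needs no crystalline order, a sufficiently high local density being enough. Eqs.~\ref{eq:high} and \ref{eq:low} give the two ends of the line for the step propagator. In between, our bounds leave a finite band, and simulations remain more precise where they are available.

For the three-colour reference crystal, the window is open if confinement survives beyond $0.357\,\Lambda_{\mathrm{QCD}}^3$ and closed if it ends below $0.186\,\Lambda_{\mathrm{QCD}}^3$. The deconfinement line of \cite{source} reaches the first regime for $N_f=1,2,3$, which answers the question raised there for these parameters. A cold quark Fermi sea falls in the second. At these parameters, the remaining uncertainty on the existence of the phase therefore lies in the deconfinement density.

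These are statements about the model rather than about QCD. As in \cite{source}, baryons are static and classical, and links are independent. Our treatment of the glass also excludes large voids. Finally, an infinite classical cluster does not by itself imply that quark wavefunctions are delocalised \cite{fkw}.

\end{document}
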